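\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\T}{\mathbb{T}^{3}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PL}{\mathbb{P}_{L}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Singular Navier-Stokes equations via a square function]{A short proof of global well-posedness for the three-dimensional Navier-Stokes equations with Lions' exponent and space-time white noise}
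\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki proved that the three-dimensional Navier-Stokes equations with diffusion $(-\Delta)^{5/4}$ and additive space-time white noise have unique global mild and high-low weak solutions. We give a short proof of both results. It rests on one energy estimate, in which a bound on a Gaussian square function replaces the Anderson Hamiltonian and no paracontrolled ansatz appears.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics}
\hfill\\ Forces that are white in space and time entered fluid mechanics as models of thermal fluctuations and of random stirring \cite{LL57, FNS77}. A fluid driven by space-time white noise (STWN) has infinite kinetic energy at every positive time, so the classical route to global solutions is not directly available. Hairer and Rosati \cite{HR24} recovered an energy estimate for the two-dimensional (2D) Navier-Stokes equations. Yamazaki \cite{Y25a} carried their method over to the three-dimensional (3D) equations with energy-critical diffusion.

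The aim of this manuscript is to give a much shorter proof of the two main theorems of \cite{Y25a}. We dispense with four parts of the original argument:
\begin{enumerate}[label=(\roman*)]
\item the construction of a 3D fractional Anderson Hamiltonian, together with the renormalization of its enhanced noise;
\item the paracontrolled ansatz, the commutators and the stopping times in the energy estimate;
\item the higher-order energy estimate;
\item the compactness argument and the separate energy estimate that give existence and uniqueness of weak solutions.
\end{enumerate}
We use no result of \cite{HR24, Y25a}, only textbook facts on Besov spaces and Gaussian variables.

\subsection{Introduction of the main equations}
\hfill\\ Let $\T \triangleq (\mathbb{R}/\mathbb{Z})^{3}$, fix $\nu > 0$, and let $\Lambda^{s}$ be the Fourier multiplier with symbol $\abs{k}^{s}$, $k \in \mathbb{Z}^{3}$. The Leray projection $\PL$ has symbol $\Id - k \otimes k/\abs{k}^{2}$ for $k \neq 0$ and removes the mean. We put
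\begin{equation*}
f \otimes_{s} g \triangleq \tfrac{1}{2}(f \otimes g + g \otimes f), \quad f^{\otimes 2} \triangleq f \otimes f, \quad (\divergence F)_{j} \triangleq \sum_{i} \partial_{i} F_{ij}, \quad (\nabla f)_{ij} \triangleq \partial_{i} f_{j}.
\end{equation*}
Given an $\mathbb{R}^{3}$-valued STWN $\xi$ on a probability space $(\Omega, \mathcal{F}, \mathbb{P})$, we consider
\begin{equation}\label{NS}
\partial_{t} u + \PL \divergence (u^{\otimes 2}) + \nu \Lambda^{5/2} u = \PL \xi, \qquad u(0) = \uin.
\end{equation}
Initial data are always divergence-free and mean-zero, and $L_{\sigma}^{2}$ denotes the space of such fields in $L^{2}$. We write $\C^{s} \triangleq B_{\infty,\infty}^{s}$ for the H\"older-Besov spaces.

\subsection{Review of relevant results}
\hfill\\ For $\xi \equiv 0$, global well-posedness of \eqref{NS} goes back to Lions \cite{L69}. The exponent $5/2$ makes the $L^{2}$-norm scale invariant, as the Laplacian does in 2D. With STWN, Da Prato and Debussche \cite{DD02} solved the 2D equations globally for almost every initial datum with respect to an explicit invariant measure. The proof in \cite{HR24} needs no such measure and covers all data in $\C^{-1+\kappa} \cup L^{2}$. Hairer and Zhao \cite{HZ25} went on to obtain bounds uniform in time when the noise is weak at high frequencies. For the 3D equations with the Laplacian, local solutions were constructed in \cite{ZZ15} and non-unique global ones in \cite{HZZ23}. The method of \cite{HR24} was adapted to Burgers' equation in \cite{Y25b} and to \eqref{NS} in \cite{Y25a}; a recent account is in \cite[Section 1]{Y26}. The proof in \cite{Y25a} is the only earlier one of the theorems below that we know of.

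\subsection{Program of \cite{HR24, Y25a}}
\hfill\\ These works subtract two explicit fields from $u$ and estimate a remainder $w$. They split $w$ into a paraproduct that lives above a frequency $\lambda$ and a more regular part $w^{\mathcal{L}}$. The threshold $\lambda$ is a power of $\norm{w}_{L^{2}}$ and is updated along a sequence of stopping times. In the energy estimate for $w^{\mathcal{L}}$, the frequencies of the noise below $\lambda$ produce the quadratic form of an Anderson Hamiltonian. The theory of Allez and Chouk \cite{AC15}, which has to be redone in \cite{Y25a}, bounds this form by a multiple of $(\ln \lambda) \norm{w^{\mathcal{L}}}_{L^{2}}^{2}$. A second estimate, in a subcritical Sobolev space, then excludes blow-up.

We keep the two subtractions, as well as the central idea of \cite{HR24} that a cut-off depending on the solution should cost only a logarithm. The remaining steps are replaced.

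\section{Main results and ideas of their proofs}

\subsection{Statement of main results}
\hfill\\ Define
\begin{equation*}
P_{t} \triangleq e^{-\nu t \Lambda^{5/2}}, \qquad \J F(t) \triangleq - \int_{0}^{t} P_{t-s} \PL \divergence F(s) \, ds.
\end{equation*}
Let $X$ solve $(\partial_{t} + \nu \Lambda^{5/2}) X = \PL \xi$ with $X(0) = 0$, and let $\mathbb{X}$ be the Wick square of $X$, so that $\divergence \mathbb{X}$ gives the meaning of $\divergence (X^{\otimes 2})$. Equation \eqref{NS} is understood as the following equation for $v \triangleq u - X$:
\begin{equation}\label{Equation of v}
\partial_{t} v + \PL \divergence (v^{\otimes 2} + 2 X \otimes_{s} v + \mathbb{X}) + \nu \Lambda^{5/2} v = 0, \qquad v(0) = \uin.
\end{equation}
Let $Y$ solve the linear equation
\begin{equation}\label{Equation of Y}
Y = \J (2 X \otimes_{s} Y + \mathbb{X}).
\end{equation}
The fields $X$, $\mathbb{X}$ and $Y$ are constructed in Appendix \ref{Appendix}. In terms of $w \triangleq v - Y$, the Duhamel form of \eqref{Equation of v} reads
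\begin{equation}\label{Equation of w}
w(t) = P_{t} \uin + \J \big( (w+Y)^{\otimes 2} + 2 X \otimes_{s} w \big)(t).
\end{equation}
When \eqref{Equation of w} holds, we call $w$, and likewise $v = w + Y$, a \emph{mild solution}.

We solve \eqref{Equation of w} in two kinds of spaces of Fujita-Kato type \cite{FK64}. The first is
\begin{equation*}
\Z_{T} \triangleq L^{4}(0,T; H^{5/8}).
\end{equation*}
The second, for $\alpha \in (0, \frac{5}{4})$ and $\beta \in (\frac{1}{4}, \frac{3}{4})$, is the space $\K_{T}^{\alpha,\beta}$ of all $f \in C((0,T]; \C^{\beta})$ such that
\begin{equation*}
\norm{f}_{\K_{T}^{\alpha,\beta}} \triangleq \sup_{0 < t \leq T} \big( t^{2\alpha/5} \norm{f(t)}_{L^{\infty}} + t^{2(\alpha+\beta)/5} \norm{f(t)}_{\C^{\beta}} \big) < \infty.
\end{equation*}
A single null set $\mathcal{N} \subset \Omega$, that of Proposition \ref{Noise}, serves for all parameters and all initial data below.

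\begin{proposition}\label{Maximal}
Let $\omega \notin \mathcal{N}$, $\alpha \in (0, \frac{5}{4})$, $\beta \in (\frac{1}{4}, \frac{3}{4})$ and $\uin \in \C^{-\alpha}$. There is a unique maximal mild solution $w$, defined up to a time $T^{\max} \in (0,\infty]$, that belongs to $\K_{T}^{\alpha,\beta}$ for all $T < T^{\max}$.
\end{proposition}

\begin{theorem}\label{Mild theorem}
In Proposition \ref{Maximal} we always have $T^{\max} = \infty$. In particular, for all $\omega \notin \mathcal{N}$, $\kappa > 0$ and $\uin \in \C^{-1+\kappa}$, the maximal mild solution to \eqref{Equation of v} is global.
\end{theorem}

The second result concerns critical data. High-low (HL) weak solutions are recalled in Definition \ref{HL}.

\begin{theorem}\label{Weak theorem}
Let $\omega \notin \mathcal{N}$ and $\uin \in L_{\sigma}^{2}$. There is exactly one mild solution $w$ that belongs to $\Z_{T}$ for all $T > 0$, and it lies in $C([0,\infty); L_{\sigma}^{2})$. For every $\kappa > 0$, $v = w + Y$ is the unique HL weak solution to \eqref{Equation of v} on $[0,\infty)$ starting from $\uin$.
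\end{theorem}

These statements contain \cite[Theorems 2.2 and 2.3]{Y25a}. Indeed, for $\kappa \in (0,\frac{1}{3})$ and $\uin \in \C^{-1+2\kappa}$, mild solutions are measured there by $\sup_{t} t^{1/2 - \kappa/5} \norm{w(t)}_{\C^{\beta}}$ with $\beta = \frac{1}{4} + \frac{3\kappa}{2}$. This class of solutions lies between those of $\K_{T}^{1-2\kappa, \beta}$ and $\K_{T}^{5/4 - \kappa/2, \beta}$. Theorem \ref{Mild theorem} gives global existence in the smaller space, and Proposition \ref{Maximal} gives uniqueness in the larger one.

\subsection{Difficulties and new ideas}

\begin{remark}[Low frequencies of the noise]
Let $X_{\leq J}$ be the sum of the Littlewood-Paley blocks $\Delta_{j} X$ with $j \leq J$. The energy estimate needs a bound on $X_{\leq J} \otimes_{s} w$ in $H^{-1/4}$. Lemma \ref{Multiplier} provides one in terms of the supremum of the square function
\begin{equation}\label{Define G}
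G_{J}(t,x) \triangleq \sum_{j=-1}^{J} 2^{-j/2} \abs{\Delta_{j} X(t,x)}^{2}.
\end{equation}
Taking the supremum of each summand separately gives a bound of order $J^{2}$, which is too large; see the related discussion in \cite[Section 2.2]{HZ25}. However, the summands are essentially independent, so the supremum of their sum is only of order $J$. This is the logarithm that \cite{HR24, Y25a} obtain from the Anderson Hamiltonian. We pass from a point to the supremum by the classical argument of Salem and Zygmund for random trigonometric polynomials (see \cite{K85}).
\end{remark}

\begin{remark}[High frequencies of the noise]
We remove from $w$ the whole Duhamel integral $h = 2 \J ((X - X_{\leq J}) \otimes_{s} w)$. The equation for $w - h$ then contains no commutator. Splittings into a controlled rough part and a large part of finite energy are due to Calder\'on \cite{C90} and Gallagher and Planchon \cite{GP02}. A Duhamel integral similar to $h$, with a paraproduct in place of the product, appears in \cite[Section 2.2]{HZ25}.
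\end{remark}

\begin{remark}[Closing the estimate]
We choose $J$ once, in terms of $R = 1 + \norm{w}_{\Z_{T}}$. Gronwall's inequality then costs a factor $R^{CT}$, which can be absorbed when $T$ is below a fixed number. Trading a logarithmic divergence for a small power, on a time interval that does not depend on the data, is also a feature of the work of Gubinelli, Koch, Oh and Tolomeo \cite{GKOT22} on wave equations. Finally, $\Z_{T}$ is scale invariant. A bound in this space therefore excludes blow-up by Leray's argument \cite{L34}, and it gives uniqueness by contraction.
\end{remark}

\section{Preliminaries}

\subsection{Further notations}
\hfill\\ We use $\norm{f}_{H^{s}}^{2} \triangleq \sum_{k} \max\{1,\abs{k}\}^{2s} \abs{\hat{f}(k)}^{2}$ and abbreviate $C_{T} B \triangleq C([0,T]; B)$ and $L_{T}^{p} B \triangleq L^{p}(0,T; B)$. The energy space is $\E_{T} \triangleq L_{T}^{\infty} L^{2} \cap L_{T}^{2} H^{5/4}$. By the Cauchy-Schwarz inequality,
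\begin{equation}\label{Interpolation}
\norm{f}_{H^{5/8}}^{2} \leq \norm{f}_{L^{2}} \norm{f}_{H^{5/4}}, \qquad \text{so that} \qquad \norm{f}_{\Z_{T}} \lesssim \norm{f}_{\E_{T}}.
\end{equation}
Unless we say otherwise, constants implicit in $\lesssim$ depend only on $\nu$ and on the exponents involved.

\subsection{Besov spaces and Bony's paraproducts}
\hfill\\ Let $\{\Delta_{j}\}_{j \geq -1}$ be the Littlewood-Paley blocks of \cite[Proposition 2.10]{BCD11}. Their symbols are radial, and are supported in $\{\abs{k} \leq \frac{4}{3}\}$ for $j = -1$ and in $\{\frac{3}{4} 2^{j} \leq \abs{k} \leq \frac{8}{3} 2^{j}\}$ for $j \geq 0$. The norm of $f$ in $B_{p,q}^{s}$ is the $l^{q}$-norm of $(2^{js} \norm{\Delta_{j} f}_{L^{p}})_{j}$. We set
\begin{equation*}
S_{j} \triangleq \sum_{-1 \leq i \leq j-1} \Delta_{i}, \qquad f \prec_{s} g \triangleq \sum_{j \geq -1} S_{j-1} f \otimes_{s} \Delta_{j} g.
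\end{equation*}
The $j$-th term of the last sum vanishes for $j \leq 0$. For $j \geq 1$ its spectrum lies in
\begin{equation}\label{Annulus}
\mathcal{A}_{j} \triangleq \{ \tfrac{1}{12} 2^{j} \leq \abs{k} \leq \tfrac{10}{3} 2^{j} \}.
\end{equation}

\begin{lemma}
Let $0 < \sigma < s$, $\sigma' > \sigma$ and $p \in [1,\infty]$. Then
\begin{subequations}
\begin{align}
\norm{fg}_{\C^{-\sigma}} &\lesssim \norm{f}_{\C^{-\sigma}} \norm{g}_{\C^{s}}, \label{Product a}\\
\norm{fg}_{H^{-\sigma'}} &\lesssim \norm{f}_{\C^{-\sigma}} \norm{g}_{H^{s}}, \label{Product b}\\
\norm{f \prec_{s} g}_{B_{p,\infty}^{s}} &\lesssim \norm{f}_{L^{p}} \norm{g}_{\C^{s}}, \label{Product c}\\
\norm{fg}_{H^{-1/4}} &\lesssim \norm{f}_{H^{5/8}} \norm{g}_{H^{5/8}}, \label{Product d}\\
\sum_{j \geq -1} \norm{(1 - S_{j-1}) f \otimes_{s} \Delta_{j} g}_{L^{2}} &\lesssim \norm{f}_{H^{5/8}} \norm{g}_{\C^{-1/3}}. \label{Product e}
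\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The first three are Bony's estimates; see \cite[Section 2.8.1]{BCD11}. The fourth follows from the embeddings $H^{5/8} \subset L^{24/7}$ and $L^{12/7} \subset H^{-1/4}$. In the last one, the $j$-th term is at most $2^{-5j/8} 2^{j/3}$ times a constant multiple of the right side.
\end{proof}

\subsection{Linear estimates}
\hfill\\ The operator $\PL \divergence$ maps $B_{p,q}^{s}$ into $B_{p,q}^{s-1}$. For mean-zero $f$, $t > 0$ and $a \leq b$, we have the usual smoothing estimates
\begin{equation}\label{Smoothing}
\begin{gathered}
\norm{P_{t} f}_{\C^{b}} \lesssim t^{-2(b-a)/5} \norm{f}_{\C^{a}}, \qquad \norm{P_{t} f}_{H^{b}} \lesssim t^{-2(b-a)/5} \norm{f}_{H^{a}}, \\
\norm{P_{t} f}_{L^{\infty}} \lesssim t^{2a/5} \norm{f}_{\C^{a}} \quad \text{if } a < 0.
\end{gathered}
\end{equation}
They follow from $\norm{P_{t} \Delta_{j} f}_{L^{p}} \lesssim \exp(-ct 2^{5j/2}) \norm{\Delta_{j} f}_{L^{p}}$, which is proved as in \cite[Lemma 2.4]{BCD11}. Since $t \mapsto P_{t}$ is continuous in operator norm for $t > 0$, the Duhamel integrals estimated below are continuous in time.

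\begin{lemma}\label{Linear}
\begin{enumerate}[label=(\alph*)]
\item If $\ell_{0} \in L_{\sigma}^{2}$ and $F \in L_{T}^{2} H^{-1/4}$, then $\ell(t) \triangleq P_{t} \ell_{0} + \J F(t)$ belongs to $C_{T} L_{\sigma}^{2}$ and $\norm{\ell}_{\E_{T}} \lesssim \norm{\ell_{0}}_{L^{2}} + \norm{F}_{L_{T}^{2} H^{-1/4}}$. Moreover, $\norm{\ell}_{L^{2}}^{2}$ is absolutely continuous and
\begin{equation}\label{Energy identity}
\tfrac{1}{2} \partial_{t} \norm{\ell}_{L^{2}}^{2} + \nu \norm{\ell}_{H^{5/4}}^{2} = \langle F, \nabla \ell \rangle.
\end{equation}
\item If $f \in C_{T} \C^{-3/8}$ and $g \in \Z_{T}$, then
\begin{equation}\label{Rough drift}
\norm{\J (f \otimes_{s} g)}_{\Z_{T}} + \norm{\J (f \otimes_{s} g)}_{C_{T} L^{2}} \lesssim T^{3/20} \norm{f}_{C_{T} \C^{-3/8}} \norm{g}_{\Z_{T}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate for finitely many Fourier modes, because $\abs{\langle F, \nabla \ell \rangle} \lesssim \norm{F}_{H^{-1/4}} \norm{\ell}_{H^{5/4}}$. The general case follows by passing to the limit. For (b), \eqref{Product b} bounds $f \otimes_{s} g$ in $L_{T}^{4} H^{-1/2}$. By \eqref{Smoothing}, $P_{t} \PL \divergence$ maps $H^{-1/2}$ into $H^{5/8}$ with norm $\lesssim t^{-17/20}$, and into $L^{2}$ with norm $\lesssim t^{-3/5}$. These kernels have norms $\lesssim T^{3/20}$ in $L^{1}(0,T)$ and $L^{4/3}(0,T)$ respectively, so Young's inequality applies.
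\end{proof}

\section{Proof of Theorem \ref{Mild theorem}}

The next proposition lists the properties of the noise that we use. Part (a) is standard and is proved in Appendix \ref{Appendix}. Part (b) is proved in Section \ref{Gaussian}.

\begin{proposition}\label{Noise}
There exist $C_{0} = C_{0}(\nu) > 0$ and a null set $\mathcal{N}$ outside of which the following hold.
\begin{enumerate}[label=(\alph*)]
\item $X \in C([0,\infty); \C^{-\sigma})$ for every $\sigma > \frac{1}{4}$, and $Y \in C([0,\infty); \C^{3/4})$. Both fields are divergence-free and mean-zero.
\item There is a non-negative $\Xi \in L_{\mathrm{loc}}^{1}([0,\infty))$ such that $G_{J}$ from \eqref{Define G} satisfies
\begin{equation}\label{Square function bound}
\norm{G_{J}(t)}_{L^{\infty}} \leq C_{0} J + \Xi(t) \qquad \text{for all integers } J \geq 0 \text{ and all } t \geq 0.
\end{equation}
\end{enumerate}
\end{proposition}

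Sections \ref{Local section}--\ref{Blow-up} are deterministic and apply to any pair $(X,Y)$ with these two properties. The properties are preserved by time shifts, with the same $C_{0}$. If $w$ solves \eqref{Equation of w}, then $w(t_{0} + \cdot)$ solves it with datum $w(t_{0})$ and coefficients $(X,Y)(t_{0} + \cdot)$. Conversely, mild solutions can be concatenated. We refer to this as \emph{restarting} at $t_{0}$.

\subsection{Local solutions}\label{Local section}
\hfill\\ The following proposition implies Proposition \ref{Maximal}.

\begin{proposition}\label{Local}
\begin{enumerate}[label=(\alph*)]
\item Let $\alpha, \beta$ be as in Proposition \ref{Maximal} and $\uin \in \C^{-\alpha}$. There is a mild solution in $\K_{T}^{\alpha,\beta}$ with
\begin{equation}\label{Lifespan}
T = c \, (1 + \norm{\uin}_{\C^{-\alpha}})^{-5/(3 - 2\alpha)}.
\end{equation}
Here $c \in (0,1]$ depends only on $\nu, \alpha, \beta$ and an upper bound for $\norm{X}_{C_{1} \C^{-\sigma}} + \norm{Y}_{C_{1} \C^{3/4}}$, where $\sigma \triangleq \frac{1}{8} + \frac{\beta}{2}$.
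\item Let $\uin \in L_{\sigma}^{2}$. There is a mild solution in $\Z_{T}$ for some $T > 0$. For any $T$, a mild solution in $\Z_{T}$ belongs to $C_{T} L_{\sigma}^{2}$.
\end{enumerate}
In both cases, and for any $T > 0$, there is at most one mild solution in the space concerned.
\end{proposition}

\begin{proof}
Let $T \leq 1$. We write $\norm{\cdot}$ for the norm of $\K_{T}^{\alpha,\beta}$ in case (a) and for that of $\Z_{T}$ in case (b). Put $r \triangleq \norm{P_{\cdot} \uin} + \norm{Y}$. We claim that for small $T$,
\begin{equation}\label{Picard}
\norm{\J (f \otimes_{s} g)} \leq M \norm{f} \norm{g} \qquad \text{and} \qquad \norm{2 \J (X \otimes_{s} f)} \leq \tfrac{1}{4} \norm{f},
\end{equation}
with $M = C T^{(3-2\alpha)/5}$ in case (a) and $M = C$ in case (b).

In case (b) this follows from \eqref{Product d}, \eqref{Interpolation} and Lemma \ref{Linear}, which also give the continuity in $L^{2}$. In case (a) we have $\frac{1}{4} < \sigma < \beta$, so \eqref{Product a} gives
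\begin{equation*}
\norm{f \otimes_{s} g(s)}_{\C^{0}} \lesssim s^{-4\alpha/5} \norm{f} \norm{g}, \qquad \norm{X \otimes_{s} f(s)}_{\C^{-\sigma}} \lesssim s^{-2(\alpha+\beta)/5} \norm{X}_{C_{1} \C^{-\sigma}} \norm{f}.
\end{equation*}
For $\gamma \in \{0, \sigma\}$, the operator $P_{t} \PL \divergence$ maps $\C^{-\gamma}$ into $L^{\infty}$ with norm $\lesssim t^{-2(1+\gamma)/5}$, and into $\C^{\beta}$ with norm $\lesssim t^{-2(1+\gamma+\beta)/5}$. All of these singularities are integrable. Integrating in time gives the first bound in \eqref{Picard}, and bounds the left side of the second by $C T^{(3 - 2\sigma - 2\beta)/5} \norm{X}_{C_{1} \C^{-\sigma}} \norm{f}$. This proves the claim.

Let $\Phi(w)$ be the right side of \eqref{Equation of w}. By \eqref{Picard}, $\norm{\Phi(w)} \leq r + M \norm{w+Y}^{2} + \frac{1}{4} \norm{w}$ and
\begin{equation}\label{Contraction}
\norm{\Phi(w) - \Phi(\bar{w})} \leq \big( M \norm{w + \bar{w} + 2Y} + \tfrac{1}{4} \big) \norm{w - \bar{w}}.
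\end{equation}
Hence $\Phi$ is a contraction of the ball of radius $2r$ whenever $18 M r \leq 1$. In case (a), $r \lesssim \norm{\uin}_{\C^{-\alpha}} + \norm{Y}_{C_{1} \C^{3/4}}$, which leads to \eqref{Lifespan}. In case (b), $r \to 0$ as $T \to 0$.

Finally, let $w, \bar{w}$ be two solutions. In either case $M \norm{w + \bar{w} + 2Y} \to 0$ as $T \to 0$, so by \eqref{Contraction} they agree on some initial interval. Restarting at the supremum of the times up to which they agree shows that they coincide throughout.
\end{proof}

\subsection{$L^{2}(\T)$-estimate}
\hfill\\ The following lemma takes the place of the Anderson Hamiltonian.

\begin{lemma}\label{Multiplier}
Let $X_{\leq J} \triangleq \sum_{j=-1}^{J} \Delta_{j} X$. At each time, uniformly in $J \geq 0$,
\begin{equation*}
\norm{X_{\leq J} \otimes_{s} f}_{H^{-1/4}} \lesssim \norm{G_{J}}_{L^{\infty}}^{1/2} \norm{f}_{L^{2}} + \norm{X}_{\C^{-1/3}} \norm{f}_{H^{5/8}}.
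\end{equation*}
\end{lemma}

\begin{proof}
Write $\Delta_{j} X \otimes_{s} f = p_{j} + r_{j}$ with $p_{j} \triangleq \Delta_{j} X \otimes_{s} S_{j-1} f$. By \eqref{Product e}, we have $\sum_{j} \norm{r_{j}}_{L^{2}} \lesssim \norm{X}_{\C^{-1/3}} \norm{f}_{H^{5/8}}$. The spectrum of $p_{j}$ lies in $\mathcal{A}_{j}$, and $\abs{p_{j}} \leq \abs{\Delta_{j} X} \abs{f} + \abs{r_{j}}$ pointwise. Therefore
\begin{equation*}
\Big\lVert \sum_{j \leq J} p_{j} \Big\rVert_{H^{-1/4}}^{2} \lesssim \sum_{j \leq J} 2^{-j/2} \norm{p_{j}}_{L^{2}}^{2} \lesssim \int_{\T} G_{J} \abs{f}^{2} \, dx + \sum_{j} \norm{r_{j}}_{L^{2}}^{2}. \qedhere
\end{equation*}
\end{proof}

We come to the main estimate.

\begin{proposition}\label{A priori}
There exists $\tau = \tau(\nu) \in (0,1]$ with the following property. Let $T \leq \tau$, let $w \in \Z_{T}$ be a mild solution with $\uin \in L_{\sigma}^{2}$, and put
\begin{equation*}
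N \triangleq 1 + \norm{X}_{C_{1} \C^{-1/3}} + \norm{Y}_{C_{1} H^{5/8}} + \norm{\Xi}_{L^{1}(0,1)}.
\end{equation*}
Then $\norm{w}_{\Z_{T}} \leq K (1 + \norm{\uin}_{L^{2}})^{2}$, where $K$ depends only on $\nu$ and $N$.
\end{proposition}

\begin{proof}
Let $T \leq 1$ and $R \triangleq 1 + \norm{w}_{\Z_{T}}$. Fix an integer $J \geq 0$ such that
\begin{equation}\label{Choice of J}
R \leq 2^{J/24} \leq 2R,
\end{equation}
and define
\begin{equation*}
h \triangleq 2 \J \big( (X - X_{\leq J}) \otimes_{s} w \big), \qquad \ell \triangleq w - h.
\end{equation*}
Since $\frac{3}{8} - \frac{1}{3} = \frac{1}{24}$, we have $\norm{X - X_{\leq J}}_{C_{1} \C^{-3/8}} \lesssim 2^{-J/24} N \leq N/R$. Thus \eqref{Rough drift} yields
\begin{equation}\label{Estimate on h}
\norm{h}_{\Z_{T}} + \norm{h}_{C_{T} L^{2}} \lesssim N.
\end{equation}

With $v = w + Y = \ell + h + Y$, equation \eqref{Equation of w} becomes
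\begin{equation*}
\ell(t) = P_{t} \uin + \J F(t), \qquad F \triangleq v^{\otimes 2} + 2 X_{\leq J} \otimes_{s} w.
\end{equation*}
We have $F \in L_{T}^{2} H^{-1/4}$ by \eqref{Product d}, so $\ell \in \E_{T}$ and \eqref{Energy identity} holds. Because $v$ is divergence-free, $\langle v \otimes \ell, \nabla \ell \rangle = 0$. This identity is clear for smooth fields, and it extends to $v \in H^{5/8}$ and $\ell \in H^{5/4}$ by \eqref{Product d}. Hence
\begin{equation*}
\langle F, \nabla \ell \rangle = \langle v \otimes (h + Y) + 2 X_{\leq J} \otimes_{s} w, \nabla \ell \rangle.
\end{equation*}

Put $m(t) \triangleq N + \norm{h(t)}_{H^{5/8}}$ and $y(t) \triangleq N^{2} + \norm{\ell(t)}_{L^{2}}^{2} \geq 1$. Then $\norm{h+Y}_{H^{5/8}} \leq m$, both $\norm{v}_{H^{5/8}}$ and $\norm{w}_{H^{5/8}}$ are at most $\norm{\ell}_{H^{5/8}} + m$, and $\norm{w}_{L^{2}} \lesssim y^{1/2}$ by \eqref{Estimate on h}. From \eqref{Product d}, Lemma \ref{Multiplier} and \eqref{Interpolation} we obtain
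\begin{align*}
\abs{\langle F, \nabla \ell \rangle} &\lesssim \norm{\ell}_{H^{5/4}} \Big( m \norm{\ell}_{H^{5/8}} + m^{2} + \norm{G_{J}}_{L^{\infty}}^{1/2} y^{1/2} \Big) \\
&\leq \norm{\ell}_{H^{5/4}}^{3/2} \, m \, y^{1/4} + \norm{\ell}_{H^{5/4}} \big( m^{2} + \norm{G_{J}}_{L^{\infty}}^{1/2} \big) y^{1/2}.
\end{align*}
Young's inequality, \eqref{Energy identity} and \eqref{Square function bound} now give a constant $C_{1} = C_{1}(\nu)$ such that
\begin{equation}\label{Gronwall}
y' + \nu \norm{\ell}_{H^{5/4}}^{2} \leq C_{1} (m^{4} + \Xi + C_{0} J) \, y.
\end{equation}

We take $\tau \triangleq \min\{1, (\ln 2)/(24 C_{0} C_{1})\}$. For $T \leq \tau$, \eqref{Choice of J} gives $e^{C_{0} C_{1} J T} \leq 2^{J/24} \leq 2R$. Moreover, $\int_{0}^{T} (m^{4} + \Xi) \, dt \lesssim N^{4}$ by \eqref{Estimate on h}. Gronwall's inequality therefore turns \eqref{Gronwall} into
\begin{equation*}
\norm{\ell}_{\E_{T}}^{2} \lesssim e^{C N^{4}} (N^{2} + \norm{\uin}_{L^{2}}^{2}) R.
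\end{equation*}
Together with \eqref{Interpolation} and \eqref{Estimate on h}, this shows
\begin{equation*}
R \leq 1 + \norm{h}_{\Z_{T}} + \norm{\ell}_{\Z_{T}} \leq C(\nu, N) (1 + \norm{\uin}_{L^{2}}) R^{1/2}.
\end{equation*}
As $R$ is finite, we may divide by $R^{1/2}$. This completes the proof of Proposition \ref{A priori}.
\end{proof}

\subsection{Exclusion of blow-up}\label{Blow-up}

\begin{proof}[Proof of Theorem \ref{Mild theorem}]
Interpolation between $L^{\infty}$ and $\C^{\beta}$ shows that $\K_{T}^{\alpha,\beta} \subset \K_{T}^{\alpha,\beta'}$ for $\beta' < \beta$. By uniqueness, it is thus enough to treat $\beta > \frac{5}{8}$. In that case $\C^{\beta} \subset H^{5/8}$, so $w \in C((0, T^{\max}); H^{5/8})$.

Suppose that $T^{\max} < \infty$, and fix $t_{0} \in (0, T^{\max})$ with $T^{\max} - t_{0} \leq \tau$. We restart at $t_{0}$, apply Proposition \ref{A priori} on $[t_{0}, t]$, and let $t \nearrow T^{\max}$. This gives
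\begin{equation}\label{Finite}
\int_{t_{0}}^{T^{\max}} \norm{w(t)}_{H^{5/8}}^{4} \, dt < \infty.
\end{equation}

On the other hand, $H^{5/8} \subset \C^{-7/8}$. We restart at any $t \in [t_{0}, T^{\max})$ and use Proposition \ref{Local}(a) with $\alpha = \frac{7}{8}$, for which $5/(3 - 2\alpha) = 4$. We obtain a solution on an interval of length $c (1 + \norm{w(t)}_{H^{5/8}})^{-4}$, with $c > 0$ independent of $t$. By uniqueness it agrees with $w$ where both are defined, and by maximality it cannot extend beyond $T^{\max}$. Hence
\begin{equation*}
(1 + \norm{w(t)}_{H^{5/8}})^{4} \geq \frac{c}{T^{\max} - t},
\end{equation*}
which contradicts \eqref{Finite}. This completes the proof of Theorem \ref{Mild theorem}.
\end{proof}

\subsection{The square function}\label{Gaussian}
\hfill\\ For $k \neq 0$, the Fourier coefficients of $X$ are
\begin{equation}\label{Fourier X}
\hat{X}(t,k) = \Big( \Id - \frac{k \otimes k}{\abs{k}^{2}} \Big) \int_{0}^{t} e^{-\nu \abs{k}^{5/2} (t-s)} \, dW_{k}(s).
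\end{equation}
Here the $W_{k}$ are standard $\mathbb{C}^{3}$-valued Brownian motions, independent except for the relation $W_{-k} = \overline{W_{k}}$. In particular, $\mathbb{E} \abs{\hat{X}(t,k)}^{2} \lesssim \abs{k}^{-5/2}$.

\begin{proof}[Proof of Proposition \ref{Noise}(b)]
The vector $\Delta_{j} X(t,x) \in \mathbb{R}^{3}$ is centered Gaussian, and $\mathbb{E} \abs{\Delta_{j} X(t,x)}^{2} \lesssim 2^{3j} 2^{-5j/2} = 2^{j/2}$. So there is $c = c(\nu) > 0$ such that
\begin{equation*}
\mathbb{E} \exp \big( 4c \, 2^{-j/2} \abs{\Delta_{j} X(t,x)}^{2} \big) \leq 2 \qquad \text{for all } j, t, x.
\end{equation*}
The blocks with even $j$ have disjoint symmetric spectra and are therefore independent. The same is true for odd $j$. Separating the two parities by the Cauchy-Schwarz inequality, we find $\mathbb{E} \, e^{2c G_{J}(t,x)} \leq 2^{(J+2)/2}$.

Next, $G_{J}(t)$ is a non-negative trigonometric polynomial of degree $\lesssim 2^{J}$. Bernstein's inequality gives $\norm{\nabla G_{J}(t)}_{L^{\infty}} \lesssim 2^{J} \norm{G_{J}(t)}_{L^{\infty}}$, so $G_{J}(t)$ exceeds half of its maximum on a ball of radius $\gtrsim 2^{-J}$. Consequently,
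\begin{equation*}
\mathbb{E} \, e^{c \norm{G_{J}(t)}_{L^{\infty}}} \lesssim 2^{3J} \int_{\T} \mathbb{E} \, e^{2c G_{J}(t,x)} \, dx \lesssim 2^{4J}.
\end{equation*}
Define $C_{0}$ by $e^{c C_{0}} = 2^{5}$ and set
\begin{equation*}
\Xi(t) \triangleq \frac{1}{c} \sum_{J \geq 0} e^{c (\norm{G_{J}(t)}_{L^{\infty}} - C_{0} J)} \in [0,\infty].
\end{equation*}
Then \eqref{Square function bound} holds because $z \leq e^{z}$. Moreover, $\sup_{t} \mathbb{E} \, \Xi(t) \lesssim \sum_{J} 2^{-J} < \infty$. By Fubini's theorem, $\Xi$ is almost surely locally integrable.
\end{proof}

\section{Proof of Theorem \ref{Weak theorem}}

We first recall the notion of solution in \cite[Definition 5.1]{Y25a}, which follows \cite{HR24}. Let $\mathcal{H}_{\lambda}$ be the multiplier with symbol $\mathfrak{h}(\abs{k}/\lambda)$, where $\mathfrak{h}$ is smooth, vanishes on $[0,\frac{1}{2}]$ and equals one on $[1,\infty)$. Let $Q(t) \triangleq 2 \int_{0}^{t} P_{t-s} X(s) \, ds$. By \eqref{Smoothing} and Proposition \ref{Noise}(a),
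\begin{equation}\label{Regularity of Q}
Q, \ \mathcal{H}_{\lambda} Q \in C_{T} \C^{s} \qquad \text{for all } s < \tfrac{9}{4}.
\end{equation}

\begin{define}\label{HL}
Let $\uin \in L_{\sigma}^{2}$ and $\kappa > 0$. A distribution-valued continuous function $v$ on $[0,\infty)$ with $v(0) = \uin$ is an \emph{HL weak solution} to \eqref{Equation of v} if $w = v - Y$ has the following properties for every $T > 0$.
\begin{enumerate}[label=(\alph*)]
\item For all sufficiently large $\lambda$, the fields
\begin{equation*}
w^{\mathcal{H}} \triangleq - \PL \divergence (w \prec_{s} \mathcal{H}_{\lambda} Q), \qquad w^{\mathcal{L}} \triangleq w - w^{\mathcal{H}}
\end{equation*}
belong to $L_{T}^{\infty} L_{\sigma}^{2}$. In addition, $w^{\mathcal{L}} \in L_{T}^{2} H^{5/4}$, and $w^{\mathcal{H}} \in L_{T}^{2} B_{p,2}^{5/4 - 2\kappa}$ for $1 \leq p \leq \frac{12}{1 + 4\kappa}$.
\item For every smooth divergence-free $\phi$ on $[0,T] \times \T$,
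\begin{align*}
&\langle w(T), \phi(T) \rangle - \langle \uin, \phi(0) \rangle \\
&\qquad = \int_{0}^{T} \langle w, \partial_{t} \phi - \nu \Lambda^{5/2} \phi \rangle + \langle (w+Y)^{\otimes 2} + 2 X \otimes_{s} w, \nabla \phi \rangle \, dt.
\end{align*}
\end{enumerate}
\end{define}

Condition (a) weakens as $\kappa$ grows, so for existence we may assume $\kappa < \frac{1}{2}$. We also note that \eqref{Product c} with $p = 2$ and \eqref{Regularity of Q} give
\begin{equation}\label{Regularity of wH}
w \in L_{T}^{\infty} L^{2} \quad \Longrightarrow \quad w^{\mathcal{H}} \in L_{T}^{\infty} H^{s} \text{ for all } s < \tfrac{5}{4}.
\end{equation}

\subsection{Existence}

\begin{proposition}\label{Global Z}
For $\uin \in L_{\sigma}^{2}$ there is a unique mild solution $w$ that belongs to $\Z_{T}$ for all $T$. It lies in $C([0,\infty); L_{\sigma}^{2})$.
\end{proposition}

\begin{proof}
Proposition \ref{Local}(b) provides a unique maximal solution on some interval $[0, T^{*})$. Suppose that $T^{*} < \infty$. Restarting at a time in $[0,T^{*})$ within $\tau$ of $T^{*}$ and using Proposition \ref{A priori}, we find $w \in \Z_{T^{*}}$. Then $w \in C_{T^{*}} L_{\sigma}^{2}$ by Proposition \ref{Local}(b). Restarting at $T^{*}$ contradicts maximality.
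\end{proof}

It remains to check that this solution has the form required by Definition \ref{HL}. This is a qualitative statement, so constants may now depend on $\lambda$, $T$ and the noise. The proof uses a crude version of the usual commutation of a paraproduct with a parabolic operator (cf. \cite{GIP15} and \cite[Lemma 2.97]{BCD11}).

\begin{proposition}\label{HL existence}
If $w$ is the solution from Proposition \ref{Global Z}, then $w + Y$ is an HL weak solution, and Definition \ref{HL}(a) holds for every $\lambda > 0$.
\end{proposition}

\begin{proof}
Property (b) follows from \eqref{Equation of w}. Put $q \triangleq \mathcal{H}_{\lambda} Q$, so that $(\partial_{t} + \nu \Lambda^{5/2}) q = 2 \mathcal{H}_{\lambda} X$ and $q(0) = 0$. Then
\begin{equation}\label{Leibniz}
(\partial_{t} + \nu \Lambda^{5/2}) (w \prec_{s} q) = 2 w \prec_{s} \mathcal{H}_{\lambda} X + \mathcal{R}, \qquad \mathcal{R} \triangleq \sum_{j \geq 1} (a_{j} + \nu b_{j}),
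\end{equation}
where, with $w_{j} \triangleq S_{j-1} w$ and $q_{j} \triangleq \Delta_{j} q$,
\begin{equation*}
a_{j} \triangleq \partial_{t} w_{j} \otimes_{s} q_{j}, \qquad b_{j} \triangleq \Lambda^{5/2} (w_{j} \otimes_{s} q_{j}) - w_{j} \otimes_{s} \Lambda^{5/2} q_{j}.
\end{equation*}

We claim that $\mathcal{R} \in L_{T}^{2} L^{2}$. By \eqref{Regularity of Q}, $\norm{q_{j}}_{L^{\infty}} \lesssim 2^{-2j}$. Since $w \in \Z_{T}$, the equation together with \eqref{Product b} and \eqref{Product d} gives $\partial_{t} w \in L_{T}^{2} H^{-15/8}$. Hence $\norm{a_{j}}_{L^{2}} \lesssim 2^{-j/8} \norm{\partial_{t} w}_{H^{-15/8}}$.

Both $q_{j}$ and $w_{j} \otimes_{s} q_{j}$ have spectrum in the annulus $\mathcal{A}_{j}$ of \eqref{Annulus}. On such functions $\Lambda^{5/2}$ acts as convolution over $\mathbb{R}^{3}$ with $2^{5j/2} 2^{3j} \varphi(2^{j} \cdot)$, for a fixed Schwartz function $\varphi$. Thus
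\begin{equation*}
b_{j}(x) = 2^{5j/2} \int_{\mathbb{R}^{3}} \varphi(z) \big( w_{j}(x - 2^{-j} z) - w_{j}(x) \big) \otimes_{s} q_{j}(x - 2^{-j} z) \, dz.
\end{equation*}
As $\norm{\nabla w_{j}}_{L^{2}} \lesssim 2^{3j/8} \norm{w}_{H^{5/8}}$, it follows that
\begin{equation*}
\norm{b_{j}}_{L^{2}} \lesssim 2^{3j/2} \norm{\nabla w_{j}}_{L^{2}} \norm{q_{j}}_{L^{\infty}} \lesssim 2^{-j/8} \norm{w}_{H^{5/8}}.
\end{equation*}
Summing over $j$ proves the claim.

By \eqref{Leibniz} and $q(0) = 0$, we have $w^{\mathcal{H}} = \J (2 w \prec_{s} \mathcal{H}_{\lambda} X + \mathcal{R})$. Subtracting this from \eqref{Equation of w} gives $w^{\mathcal{L}}(t) = P_{t} \uin + \J F(t)$ with
\begin{equation*}
F \triangleq (w+Y)^{\otimes 2} + 2 (X - \mathcal{H}_{\lambda} X) \otimes_{s} w + 2 \sum_{j \geq -1} (1 - S_{j-1}) w \otimes_{s} \Delta_{j} \mathcal{H}_{\lambda} X - \mathcal{R}.
\end{equation*}
The first term lies in $L_{T}^{2} H^{-1/4}$ by \eqref{Product d}. The other three lie in $L_{T}^{2} L^{2}$: the second because $X - \mathcal{H}_{\lambda} X$ is bounded, the third by \eqref{Product e}, and the fourth by the claim. Lemma \ref{Linear}(a) now shows that $w^{\mathcal{L}} \in \E_{T}$.

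Combining this with \eqref{Regularity of wH}, we get $w \in L_{T}^{2} H^{5/4 - \kappa}$. By Sobolev embedding, $w \in L_{T}^{2} L^{p}$ for all $p \leq \frac{12}{1 + 4\kappa}$. For these $p$, \eqref{Product c} gives
\begin{equation*}
\norm{w^{\mathcal{H}}}_{B_{p,2}^{5/4 - 2\kappa}} \lesssim \norm{w \prec_{s} q}_{B_{p,\infty}^{9/4 - \kappa}} \lesssim \norm{w}_{L^{p}} \norm{q}_{\C^{9/4 - \kappa}},
\end{equation*}
and the right side belongs to $L^{2}(0,T)$. This completes the proof of Proposition \ref{HL existence}.
\end{proof}

\subsection{Uniqueness}
\hfill\\ Let $w + Y$ be any HL weak solution. By Definition \ref{HL}(a), $w \in L_{T}^{\infty} L_{\sigma}^{2}$. Hence $w^{\mathcal{H}} \in \Z_{T}$ by \eqref{Regularity of wH}, while $w^{\mathcal{L}} \in \E_{T} \subset \Z_{T}$. So $w \in \Z_{T}$ for every $T$. In Definition \ref{HL}(b) we take $\phi(t) = P_{T-t} \phi_{0}$, where $\phi_{0}$ is any divergence-free trigonometric polynomial, and obtain \eqref{Equation of w} at time $T$. Thus $w$ is the solution of Proposition \ref{Global Z}. This completes the proof of Theorem \ref{Weak theorem}. \qed

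\appendix

\section{Proof of Proposition \ref{Noise}(a)}\label{Appendix}

We include the standard construction (cf. \cite{DD02}). Let
\begin{equation*}
\mathbb{X}^{n} \triangleq (S_{n} X)^{\otimes 2} - \mathbb{E} [(S_{n} X)^{\otimes 2}], \qquad D^{n} \triangleq \mathbb{X}^{n+1} - \mathbb{X}^{n}.
\end{equation*}
The subtracted expectation does not depend on $x$, so it has zero divergence. Fix a small $\theta > 0$. From \eqref{Fourier X},
\begin{equation*}
\mathbb{E} \abs{\hat{X}(t,k) - \hat{X}(s,k)}^{2} \lesssim \abs{t-s}^{\theta} \abs{k}^{-5(1-\theta)/2}.
\end{equation*}
Wick's formula then gives
\begin{align*}
\mathbb{E} \abs{\hat{D}^{n}(t,k) - \hat{D}^{n}(s,k)}^{2} &\lesssim \abs{t-s}^{\theta} \sum_{\substack{l + l' = k, \ l, l' \neq 0 \\ \abs{l} + \abs{l'} \gtrsim 2^{n}}} \abs{l}^{-5(1-\theta)/2} \abs{l'}^{-5/2} \\
&\lesssim \abs{t-s}^{\theta} \, 2^{-n\theta} (1 + \abs{k})^{-2 + 7\theta/2}.
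\end{align*}
In the last step we inserted the factor $2^{-n\theta} (\abs{l} + \abs{l'})^{\theta} \gtrsim 1$. We then used the bound $\sum_{l + l' = k} \abs{l}^{-a} \abs{l'}^{-b} \lesssim (1 + \abs{k})^{3-a-b}$, valid for $a, b < 3 < a + b$.

The fields $X$ and $D^{n}$ are stationary in $x$, vanish at $t = 0$, and belong to the first and second Wiener chaos respectively. On a fixed chaos all moments are comparable (see \cite{J97}). So for every $p \in [2,\infty)$,
\begin{align*}
\norm{\Delta_{j} X(t,x) - \Delta_{j} X(s,x)}_{L^{p}(\Omega)} &\lesssim \abs{t-s}^{\theta/2} \, 2^{j(1 + 5\theta)/4}, \\
\norm{\Delta_{j} D^{n}(t,x) - \Delta_{j} D^{n}(s,x)}_{L^{p}(\Omega)} &\lesssim \abs{t-s}^{\theta/2} \, 2^{-n\theta/2} \, 2^{j(2 + 7\theta)/4}.
\end{align*}
We take $\theta$ small and then $p$ large, and use the embedding $B_{p,p}^{s} \subset \C^{s - 3/p}$ and Kolmogorov's criterion. It follows that almost surely, for all $T > 0$ and $\sigma > \frac{1}{4}$, we have $X \in C_{T} \C^{-\sigma}$ and $\sum_{n} \norm{D^{n}}_{C_{T} \C^{-2/3}} < \infty$. The Wick square is $\mathbb{X} \triangleq \lim_{n} \mathbb{X}^{n} \in C_{T} \C^{-2/3}$.

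Finally, \eqref{Smoothing} and \eqref{Product a} give
\begin{equation*}
\norm{P_{t} \PL \divergence F}_{\C^{3/4}} \lesssim t^{-29/30} \norm{F}_{\C^{-2/3}}, \qquad \norm{X \otimes_{s} Y}_{\C^{-2/3}} \lesssim \norm{X}_{\C^{-2/3}} \norm{Y}_{\C^{3/4}}.
\end{equation*}
For large $L$, the right side of \eqref{Equation of Y} is therefore a contraction of $C_{T} \C^{3/4}$ in the norm $\sup_{t \leq T} e^{-Lt} \norm{Y(t)}_{\C^{3/4}}$. So \eqref{Equation of Y} has a unique solution in this space for every $T$. Both $X$ and $Y$ take values in the range of $\PL$, and hence are divergence-free and mean-zero. \qed

\end{document}
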